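\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Co}{\textsl{Co}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\ml}{\mathrm{ml}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{stheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

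\title{Conway Moonshine and the Twined Elliptic Genera of K3 Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duncan and Mack-Crane attached weak Jacobi forms to the elements of Conway's group that fix a four-space, and conjectured that these are the twined elliptic genera of K3 sigma models. We settle this conjecture for all $N=(4,4)$ superconformal field theories of K3 type that satisfy the standard axioms of orbifold theory. We assume neither rationality, nor a moduli space, nor a lattice of D-brane charges, nor any string duality.

We show that every symmetry of finite order has one of the $42$ Frame shapes that occur in Conway's group with a fixed four-space. Its twined elliptic genus is one of the Conway moonshine forms for that Frame shape, with exactly four possible exceptions. These occur when the anomaly is not real and is opposite to that of the Conway module, and the genus is then an explicit form of umbral moonshine.

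The proof rests on two facts: a holomorphic twist field has conformal weight at least $1/4$, and the reciprocal of the Borcherds product of a twined genus is determined, up to an additive constant, by the Frame shape and the anomaly.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we determine the twined elliptic genera of superconformal field theories of K3 type from the axioms of conformal field theory. The answer is the one predicted by Conway moonshine, except in four cases where it is supplied by umbral moonshine.

\subsection{Conway Moonshine}

Let $g$ be an element of Conway's group $\Co_0$ that fixes a $4$-space in the $24$-dimensional representation. Write its characteristic polynomial as $\prod_d(t^d-1)^{k_d}$, and call $\pi=\prod_d d^{k_d}$ its \emph{Frame shape}. There are $42$ conjugacy classes of such elements, and they are distinguished by their Frame shapes \cite[Table 3]{DM}. We call these the \emph{Conway Frame shapes}.

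Duncan and Mack-Crane \cite{DM} used traces on the canonically-twisted module of the Conway moonshine module to attach weak Jacobi forms $\phi_\pi^+$ and $\phi_\pi^-$, of weight $0$ and index $1$, to each such $\pi$. The sign records an orientation of the $4$-space. The two forms are distinct exactly when the fixed space has dimension $\sum_dk_d=4$. Conjecture 9.6 of \cite{DM} asserts that the elliptic genus of a K3 sigma model, twined by a supersymmetry preserving automorphism, is always one of these forms.

\subsection{K3 Theories}

No construction of a general K3 sigma model is available, so a theorem about all of them has to start from axioms. Following Nahm and Wendland \cite{NW,Wen} we consider unitary $N=(4,4)$ theories with central charges $(6,6)$ and without free fermions. We require that a symmetry $g$ of order $N$ come with twisted sectors having the usual properties. These are spelled out in Definition \ref{def:k3}, and we call such an object a \emph{K3 theory with symmetry}. The twisted sectors determine an \emph{anomaly} $\omega\in\ZZ/N\ZZ$, which changes sign when left and right movers are exchanged.

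For a Conway Frame shape $\pi$ let $\lambda_\pi$ be the least $d$ with $k_d\neq0$, except that we set $\lambda_\pi=1$ for $\pi=2^{-4}4^8$. Our first result recovers these Frame shapes without reference to any lattice.

\begin{stheorem}[\ref{thm:frame}]
A symmetry of order $N$ of a K3 theory acts with order $N$ on the $24$-dimensional space of Ramond--Ramond ground states, and has a Conway Frame shape $\pi$ there. Its anomaly satisfies $\omega/N\equiv\pm1/\lambda_\pi\pmod 1$.
\end{stheorem}

The sign matters only when $\lambda_\pi>2$, that is, for $3^8$, $4^6$, $6^4$ and $4^28^2$. Our main result is the following, in which $\eta$ is Dedekind's function and $\phi_{-2,1}$ is the standard weak Jacobi form of weight $-2$ and index $1$.

\begin{stheorem}[\ref{thm:main}]
Let $g$ be a symmetry of a K3 theory, with Frame shape $\pi$ and twined elliptic genus $Z_g$. If $\omega/N\equiv1/\lambda_\pi$ then $Z_g=\phi_\pi^+$ or $Z_g=\phi_\pi^-$. Otherwise $\pi$ is $3^8$, $4^6$, $6^4$ or $4^28^2$, and $Z_g/2\phi_{-2,1}$ is, respectively,
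\[
\frac{\eta(\tau)^6}{\eta(3\tau)^2},\qquad
\frac{\eta(\tau)^4\eta(2\tau)^2}{\eta(4\tau)^2},\qquad
\frac{\eta(\tau)^2\eta(2\tau)^2\eta(3\tau)^2}{\eta(6\tau)^2},\qquad
\frac{\eta(2\tau)^4\eta(4\tau)^2}{\eta(8\tau)^2}.
\]
\end{stheorem}

So the conjecture of \cite{DM} holds, with the sign left unspecified, for $38$ Frame shapes, and for one of the two anomalies in each of the other four. We do not construct new theories, and we do not claim that every form on the list occurs.

\subsection{Earlier Work}

Gaberdiel, Hohenegger and Volpato \cite{GHV} showed that the symmetry groups of K3 sigma models embed in $\Co_0$. They assumed the conjectural description of the moduli space in terms of the even self-dual lattice of signature $(4,20)$. Huybrechts \cite{Huy} proved the counterpart for derived categories. Our proof of Theorem \ref{thm:frame} is closer to Mukai's use of the Lefschetz formula \cite{Muk}, with the Witten indices of orbifolds in place of fixed point counts. Those indices were computed from the known Frame shapes in \cite{GV,PV}; we argue in the other direction. For the direct relation between the Conway module and particular sigma models see \cite{DM,CDR,TW}.

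Cheng, Harrison, Volpato and Zimet \cite{CHVZ} observed that Conway moonshine cannot account for both signs of a non-real anomaly. They determined the four exceptional genera by a modularity argument like our Lemma \ref{lem:eta}, and recognized them as umbral moonshine forms in the sense of \cite{CH}. They conjectured that umbral and Conway moonshine together account for all twined genera. Theorem \ref{thm:main} proves this for each individual symmetry. It does not address their further prediction that one Niemeier lattice serves for all the symmetries of a given model.

The closest precedent is the work of Paquette, Volpato and Zimet \cite{PVZ}. They took the Frame shapes from \cite{GHV}, and postulated that the dyon counting function of an associated four-dimensional string theory has no unphysical walls of marginal stability. This constrains the signs of certain Fourier coefficients. A case by case computation then left them with at most two candidates for each genus, in agreement with moonshine. We owe to them the idea that these signs are the decisive information.

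Two steps here are new. First, we prove the sign condition inside the two-dimensional theory, by counting the zeros of one four-point function (Proposition \ref{prop:gap}). Second, we show uniformly that it leaves at most two possibilities (Theorem \ref{thm:two}). The latter is a theorem about modular forms, independent of the axioms. It rests on an identity between Borcherds products (Theorem \ref{thm:const}) of a kind predicted by Volpato \cite{Vol}.

\subsection{Organization}

We set up vector-valued Jacobi forms in \S\ref{sec:jac}, and give the axioms in \S\ref{sec:scft}. Holomorphic twist fields are studied in \S\ref{sec:twist}, and Frame shapes are classified in \S\ref{sec:frame}. In \S\ref{sec:conway} we show that the forms of \cite{DM} obey the same constraints as twined genera. The uniqueness theorem is proved in \S\ref{sec:bor}, and the main theorem in \S\ref{sec:main}. An elementary enumeration is recorded in Appendix \ref{sec:comp}.

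Throughout, $e(x):=e^{2\pi ix}$, $q:=e(\tau)$ and $y:=e(z)$.

\section{Jacobi Forms}\label{sec:jac}

For $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ set
\[
(\phi|\gamma)(\tau,z):=\phi\Big(\gamma\tau,\frac{z}{c\tau+d}\Big)\,e\Big(\frac{-cz^2}{c\tau+d}\Big),
\]
and let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. A weak Jacobi form $\phi$ of weight $0$ and index $1$, of any level, is even in $z$ and constant at $z=0$. It can be written as
\[
\phi=\tfrac1{12}\phi(\tau,0)\,\phi_{0,1}+F(\tau)\phi_{-2,1},
\]
where $F$ is a modular form of weight $2$, and
\[
\phi_{0,1}=y+10+y^{-1}+O(q),\qquad \phi_{-2,1}=y-2+y^{-1}+O(q).
\]
The zeros of $\phi_{-2,1}$ are at $z\in\ZZ\tau+\ZZ$. See \cite{EZ} and \cite[\S3]{DM}.

Fix integers $N\geq1$ and $\omega$, and let $\lambda$ be the denominator of $\omega/N$. For $(a,j)\in\ZZ^2$ define
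\begin{equation}
b(a,j):=\frac jN+\frac{\omega a}{N^2},\qquad Q(a,j):=a\,b(a,j),
\end{equation}
and let $B(x,x'):=Q(x+x')-Q(x)-Q(x')$. The vectors $\kappa_1=(0,N)$ and $\kappa_2=(N,-2\omega)$ span an even lattice $K$ of signature $(1,1)$ with dual $\ZZ^2$, and
\[
Q(s\kappa_1+t\kappa_2)=Nst-\omega t^2.
\]
Set $D:=\ZZ^2/K$. On this group of order $N^2$ we regard $Q$ and $B$ as defined modulo $1$. Adding $N$ to $\omega$ amounts to relabeling $(a,j)$ as $(a,j+a)$, so only $\omega$ modulo $N$ matters.

\begin{definition}
A \emph{family of type} $(N,\omega)$ is a collection $(\phi_x)_{x\in D}$ of weak Jacobi forms of weight $0$ and index $1$, with integer Fourier coefficients, such that
\begin{equation}\label{eq:weil}
\phi_x|T=e(Q(x))\phi_x,\qquad \phi_x|S=\frac1N\sum_{x'\in D}e(-B(x,x'))\phi_{x'}.
\end{equation}
\end{definition}

We write $\phi_x=\sum c_x(4n-l^2)q^ny^l$, where $l\in\ZZ$ and $0\leq n\in Q(x)+\ZZ$. Note that $c_x(\Delta)=0$ for $\Delta<-1$, and that $c_x(\Delta)$ with $\Delta<0$ can be non-zero only as the coefficient of $q^ny$ with $n<1/4$. The integer $w_x:=\phi_x(\tau,0)$ vanishes unless $Q(x)=0$. For $(a,k)\in\ZZ^2$ define
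\begin{equation}
Z_{a,k}:=\sum_{j\bmod N}e(k\,b(a,j))\,\phi_{(a,j)}.
\end{equation}
These functions determine the family. Substitution in (\ref{eq:weil}) gives $Z_{a,k}|T=Z_{a,a+k}$ and $Z_{a,k}|S=Z_{k,-a}$, so (\ref{eq:weil}) is equivalent to
\begin{equation}\label{eq:Z}
Z_{a,k}|\gamma=Z_{(a,k)\gamma}\qquad(\gamma\in\SL_2(\ZZ)).
\end{equation}
When $N|c$ we have $(c,j)=(0,j+2\omega c/N)$ in $D$, and hence
\begin{equation}\label{eq:mult}
Z_{0,1}|\gamma=e(-\omega cd/N^2)\,Z_{0,d}\qquad(\gamma\in\Gamma_0(N)).
\end{equation}

For $d|N$ put $\chi_d:=Z_{0,N/d}(\tau,0)$. Let $J_k(d):=d^k\prod_{p|d}(1-p^{-k})$ be Jordan's totient. For each divisor $M$ of $N/\lambda$ define
\[
H_M:=\left\{(a,j)\in D\;\middle|\;a\in\tfrac NM\ZZ,\ \tfrac NM\,b(a,j)\in\ZZ\right\}.
\]

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item Each $H_M$ is a subgroup of order $N$ on which $Q$ vanishes. Every $x\in D$ with $Q(x)=0$ lies in some $H_M$.
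\item The constant $Z_{0,k}(\tau,0)$ is an integer that depends only on $\gcd(k,N)$. It vanishes unless $\lambda|k$. These constants determine all the $w_x$.
\item The sum $\sum_{x\in H_M}\phi_x$ is a multiple of $\phi_{0,1}$, with value $\frac1M\sum_{d|M}J_2(d)\chi_d$ at $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (1) is immediate from $M|\omega$. Suppose $Q(x)=0$. We can represent $x$ as $(a,j)$ with $a=\delta a'$, where $\delta|N$ and $a'$ is coprime to $N$. Then $a'\delta\,b(a,j)\in\ZZ$ forces $\delta\,b(a,j)\in\ZZ$. In particular $\omega a/N\in\ZZ$, so $\lambda|\delta$ and $x\in H_{N/\delta}$.

By (\ref{eq:Z}) we have $Z_{a,k}(\tau,0)=Z_{0,\gcd(a,k)}(\tau,0)$, so these constants determine the $w_x$. Also,
\[
\sum_je(jk/N)w_{(0,j)}=Z_{0,k}(\tau,0)=Z_{k,0}(\tau,0)=\sum_jw_{(k,j)}.
\]
This is an integer, so it is unchanged by Galois conjugation, and by (1) it vanishes unless $\lambda|k$. This proves (2).

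The group $H_M$ is its own orthogonal complement, so the sum in (3) is invariant under $S$ and $T$. It equals $\frac1M\sum Z_{a,k}$, where $a$ and $k$ run over the multiples of $N/M$ in $[0,N)$. Exactly $J_2(d)$ of these pairs have $\gcd(a,k,N)=N/d$.
\end{proof}

\begin{definition}\label{def:adm}
A family is \emph{admissible} if
\begin{enumerate}
\item $c_0(-1)=2$, and $c_{(0,j)}(-1)=0$ for $j\not\equiv0\pmod N$;
\item $c_x(\Delta)\leq0$ whenever $x\neq0$ and $\Delta<0$;
\item $w_0\geq4$.
\end{enumerate}
\end{definition}

\section{Superconformal Field Theory}\label{sec:scft}

Let $\cN$ be the small $N=4$ superconformal algebra at central charge $6$, in the Neveu--Schwarz sector. It contains the currents of $\SU(2)$ at level $1$. We normalize the Cartan generator $J(0)$ to have eigenvalues $\pm1$ on doublets.

According to Eguchi and Taormina \cite{ET}, the irreducible unitary highest weight $\cN$-modules are the vacuum module $U_\vac$, the massless module $U_\ml$ generated by a doublet of weight $1/2$, and the massive modules $U_h$ generated by a singlet of weight $h>0$. In each of them
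\begin{equation}\label{eq:bps}
L(0)\geq\tfrac12|J(0)|.
\end{equation}
Spectral flow to the Ramond sector gives the supercharacters $\ch U:=\tr_U(-y)^{J(0)+1}q^{L(0)+J(0)/2}$. They obey the elliptic transformation law of index $1$, and
\begin{equation}\label{eq:chars}
\begin{gathered}
\ch U_\vac=-y-y^{-1}+O(q),\qquad \ch U_\ml=1+O(q),\\
\ch U_h=q^h\big(2-y-y^{-1}+O(q)\big).
\end{gathered}
\end{equation}
At $z=0$ they are the constants $-2$, $1$ and $0$, respectively. We use bars for a second, right-moving copy of $\cN$.

\begin{definition}\label{def:k3}
A \emph{K3 theory with a symmetry of order $N$ and anomaly $\omega$} consists of modules $\cH_x$ for $x\in D$, each a direct sum of tensor products $U\otimes\bar U'$ of the modules above, subject to the following axioms. We write $W_x$ for the kernel of $\bar L(0)$ on $\cH_x$, and $\bar W_x$ for the kernel of $L(0)$.
\begin{enumerate}
\item[(A1)] \emph{Spin.} The eigenvalues of $L(0)-\bar L(0)+\frac12(J(0)-\bar J(0))$ on $\cH_x$ lie in $Q(x)+\ZZ$.

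\item[(A2)] \emph{Vacuum.} The space $W_x\cap\bar W_x$ is zero for $x\neq0$, and is spanned by a vector $\mathbf 1$ for $x=0$. Neither $W_{(0,j)}$ nor $\bar W_{(0,j)}$ contains a non-zero vector of weight $1/2$.

\item[(A3)] \emph{Modularity.} The Ramond--Ramond partition functions
\[
P_x(\tau,z,z'):=\sum_{U\otimes\bar U'\subset\cH_x}\ch U(\tau,z)\,\overline{\ch U'(\tau,z')}
\]
converge absolutely and locally uniformly as traces, and satisfy
\[
P_x\Big({-\frac1\tau},\frac z\tau,\frac{z'}\tau\Big)=e\Big(\frac{z^2}\tau\Big)\overline{e\Big(\frac{z'^2}\tau\Big)}\;\frac1N\sum_{x'}e(-B(x,x'))P_{x'}(\tau,z,z').
\]

\item[(A4)] \emph{Factorization.} The module $\cH_x$ contains a copy of $\bigoplus_{x'+x''=x}W_{x'}\otimes\bar W_{x''}$.

\item[(A5)] \emph{Chiral fields.} There are $\SU(2)$-equivariant vertex operators $u\otimes u'\mapsto Y(u,z)u'$, from $W_x\otimes W_{x'}$ to series in real powers of $z$ with coefficients in $W_{x+x'}$. We have $Y(\mathbf1,z)=\mathrm{Id}$, and if $u$ and $u'$ have weights $h$ and $h'$ then the coefficient of $z^n$ has weight $h+h'+n$. Moreover:
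\begin{enumerate}
\item[(a)] For homogeneous $u,u',u''$, the matrix coefficients of
\[
Y(u,z_1)Y(u',z_2)u'',\qquad Y(u',z_2)Y(u,z_1)u'',\qquad Y(Y(u,z_1-z_2)u',z_2)u''
\]
are, up to non-zero constants, the expansions of a single function $z_1^\alpha z_2^\beta(z_1-z_2)^\gamma P(z_1,z_2)$, with $P$ a polynomial, about $z_2=0$, $z_1=0$ and $z_1=z_2$, respectively.
\item[(b)] If $u\in W_x$ is non-zero of weight $h$ and $L(1)u=0$, there is a $u^*\in W_{-x}$ of weight $h$ such that $\mathbf1$ occurs in $Y(u^*,z)u$.
\item[(c)] If $Q$ vanishes on a subgroup $H$ then, after rescaling the components of $Y$, the space $\bigoplus_{x\in H}W_x$ is a vertex superalgebra with parity $(-1)^{J(0)}$.
\end{enumerate}
The same holds for the $\bar W_x$.
\end{enumerate}
\end{definition}

The theory itself is $\cH=\bigoplus_j\cH_{(0,j)}$, and the symmetry $g$ acts on $\cH_{(0,j)}$ as $e(j/N)$. More generally, $\cH_{(a,j)}$ is the part of the $g^a$-twisted sector on which $g$ acts as $e(b(a,j))$.

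Axioms (A1) and (A3) express the usual modular data of a cyclic group with anomaly $\omega\in H^3(\ZZ/N\ZZ,\operatorname{U}(1))$; cf.\ \cite{CGR,GPRV}. The second sentence of (A2) excludes torus models. Axiom (A4) says that holomorphic and antiholomorphic fields can be multiplied. Axiom (A5) lists the standard properties of the abelian intertwining algebra of holomorphic twist fields; cf.\ \cite{DL,EMS}. We need no operator products of other fields.

For example, in a lattice theory such as that of \cite{GTVW}, with $g$ given by a vector of the momentum space, the $\cH_x$ are sums of Fock spaces over cosets of a sublattice. The axioms then come from Poisson summation and the vertex operators of \cite{DL}.

Exchanging left and right movers, and relabeling $(a,j)$ as $(-a,j)$, produces a K3 theory with a symmetry of anomaly $-\omega$. We call it the \emph{reversed} theory.

Set $\phi_x(\tau,z):=P_x(\tau,z,0)$. By (A1), (A3) and (\ref{eq:chars}), this is a family of type $(N,\omega)$. The \emph{twined elliptic genus} is
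\[
Z_g:=Z_{0,1}.
\]
The space of \emph{Ramond--Ramond ground states} is the subspace $R\subset\cH$ on which $L(0)+\frac12J(0)$ and $\bar L(0)+\frac12\bar J(0)$ both vanish.

\section{Twist Fields}\label{sec:twist}

We fix a K3 theory with symmetry in this section and the next. The following bound is the source of the sign condition in Definition \ref{def:adm}.

\begin{proposition}\label{prop:gap}
If $W_x$ contains $U_h$ then $h\geq1/4$.
\end{proposition}

\begin{proof}
Let $u$ be the singlet that generates $U_h$, and choose $u^*$ as in (A5b). By equivariance we may take $J(0)u^*=0$. Let $u''=G^+(-\frac12)u$, where $G^+$ is a supercurrent of charge $1$. This vector has weight $h+\frac12$ and charge $1$, and it is non-zero because $h>0$. Choose a homogeneous linear functional $\ell$ with $\ell(u'')=1$. By (A5a) the series $\ell(Y(u^*,z_1)Y(u,z_2)u'')$ is the expansion of a function
\[
f=z_1^\alpha z_2^\beta(z_1-z_2)^\gamma P(z_1,z_2),
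\]
which is homogeneous of degree $-2h$.

The leading term of $Y(u^*,z_1-z_2)u$ is a non-zero multiple of $(z_1-z_2)^{-2h}\mathbf1$. So $f\neq0$. We may assume that $P$ is not divisible by $z_1$, $z_2$ or $z_1-z_2$, and then $\gamma=-2h$.

The coefficient of $z_2^n$ in $Y(u,z_2)u''$ has charge $1$ and weight $2h+\frac12+n$. By (\ref{eq:bps}) it vanishes unless $n\geq-2h$. Thus $\beta\geq-2h$.

The coefficient of $z_1^n$ in $Y(u^*,z_1)u''$ has the same charge and weight, but it lies in $W_0$. A vector of charge $1$ in $W_0$ has weight in $\frac12+\ZZ$ by (A1), and weight $\frac12$ is excluded by (A2). Thus $\alpha\geq1-2h$.

Comparing degrees we obtain $-2h=\alpha+\beta+\gamma+\deg P\geq1-6h$.
\end{proof}

Let $m_x$, $\bar m_x$ and $n_x$ be the multiplicities in $\cH_x$ of $U_\ml\otimes\bar U_\vac$, $U_\vac\otimes\bar U_\ml$ and $U_\ml\otimes\bar U_\ml$. All three vanish unless $Q(x)=0$, by (A1). The first two count twisted free fermions. They vanish for $x=(0,j)$ by (A2), and they are unchanged under $x\mapsto-x$ by (A5b). From (\ref{eq:chars}) we read off
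\begin{equation}\label{eq:ground}
c_x(-1)=2\delta_{x,0}-\bar m_x,\qquad c_x(0)=n_x-2m_x.
\end{equation}
It follows that $Z_{0,k}(\tau,0)=\tr_Rg^k$, and that $w_0=4+n_0$ is the dimension of the fixed space $R^g$.

\begin{corollary}\label{cor:adm}
The family of a K3 theory with symmetry is admissible.
\end{corollary}

\begin{proof}
In view of (\ref{eq:ground}) it remains to consider $c_x(4h-1)$ for $0<h<1/4$. By (\ref{eq:chars}), this is twice the multiplicity of $U_h\otimes\bar U_\vac$ minus the multiplicity of $U_h\otimes\bar U_\ml$. The former is zero by Proposition \ref{prop:gap}.
\end{proof}

Part (1) of the next lemma is the familiar fact that an orbifold is either a torus model or a K3 theory; cf.\ \cite{NW,Wen}.

\begin{lemma}\label{lem:ferm}
\begin{enumerate}
\item For each $M$ dividing $N/\lambda$ there is an $\ve_M\in\{0,1\}$, with $\ve_1=1$, such that
\[
\sum_{x\in H_M}\phi_x=2\ve_M\phi_{0,1},\qquad \sum_{x\in H_M}m_x=\sum_{x\in H_M}\bar m_x=2-2\ve_M.
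\]
In particular $\dim R=24$.
\item If $m_x>0$ and $\bar m_{x'}>0$ then $B(x,x')=0$.
\item If $x\neq-x$, and both $m_x$ and $\bar m_x$ are positive, then $\dim R^g\geq6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sum_{H_M}\phi_x=c\,\phi_{0,1}$, and let $m$, $\bar m$ and $n$ be the sums of the multiplicities over $H_M$. Then $c=2-\bar m$ and $10c=n-2m$ by (\ref{eq:ground}). The value $12c=\sum_{H_M}P_x(\tau,0,0)$ is the same for the reversed theory, so $m=\bar m$. Hence $n=8c+4$, which gives $c\geq0$ and $m\leq2$.

The weight $1/2$ subspace of $\bigoplus_{H_M}W_x$ is $\CC^2\otimes\CC^m$ as an $\SU(2)$-module. By (A5b) and (A5c), the coefficient of $z^{-1}\mathbf 1$ in $Y(u,z)u'$ is a non-degenerate invariant symmetric form on it. The invariant form on $\CC^2$ is alternating, so $m$ is even. This proves (1), since $H_1=\{(0,j)\}$.

In case (2), axiom (A4) gives $n_{x+x'}>0$, so $Q(x+x')=Q(x)=Q(x')=0$. In case (3), the two summands $W_{\pm x}\otimes\bar W_{\mp x}$ of $\cH_0$ give $n_0\geq2$.
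\end{proof}

\section{Frame Shapes}\label{sec:frame}

We first treat a few anomalous cases in which modularity alone determines the genus. Define
\[
E_2=\frac{\eta(\tau)^8}{\eta(2\tau)^4},\quad
E_3=\frac{\eta(\tau)^6}{\eta(3\tau)^2},\quad
E_4=\frac{\eta(\tau)^4\eta(2\tau)^2}{\eta(4\tau)^2},\quad
E_6=\frac{\eta(\tau)^2\eta(2\tau)^2\eta(3\tau)^2}{\eta(6\tau)^2}.
\]
The $2E_\lambda\phi_{-2,1}$ are the Mathieu moonshine forms for the classes $2B$, $3B$, $4C$ and $6B$ of $M_{24}$; cf.\ \cite{CD}. The form $E_\lambda=1+O(q)$ has weight $2$ and multiplier $e(cd/\lambda^2)$ on $\Gamma_0(\lambda)$, and it vanishes at every other cusp of that group.

\begin{lemma}\label{lem:eta}
Suppose that all the $\ve_M$ equal $1$, that $\omega/N\equiv-1/\lambda$, and that $(\lambda,N)$ is one of the six pairs displayed below. Then $Z_g=2E_\lambda(N\tau/\lambda)\phi_{-2,1}$.
\end{lemma}

\begin{proof}
Since $\lambda>1$ we have $Z_g=F\phi_{-2,1}$ by Lemma \ref{lem:H}. All the $\bar m_x$ vanish, by Lemmas \ref{lem:H}(1) and \ref{lem:ferm}(1). So (\ref{eq:Z}), (\ref{eq:mult}) and (\ref{eq:ground}) show that $F|\gamma$ has constant term $2e(cd/\lambda N)$ if $N|c$, and $0$ otherwise. The same is true of $2E_\lambda(N\tau/\lambda)$. The difference is therefore a cusp form of weight $2$ for $\Gamma_1(N)$, with multiplier $e(c/\lambda N)$.

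Suppose that this difference is non-zero. Consider a cusp with denominator $c$, and put $\delta=\gcd(c,N)$. Its stabilizer contains a parabolic element with lower left entry $-c^2N/\delta$. Apart from the irregular cusp of $\Gamma_1(4)$, which we ignore, this element is a generator. So the order of vanishing there is positive and congruent to $-c^2/\lambda\delta$ modulo $1$. Summing over the cusps gives the following lower bounds.
\[
\begin{array}{c|l|c}
(\lambda,N)&\text{lower bound for the number of zeros}&\frac16[\SL_2(\ZZ):\pm\Gamma_1(N)]\\\hline
(3,3)&\frac23+1&\frac23\\[2pt]
(4,4)&\frac34+1&1\\[2pt]
(6,6)&\frac56+\frac23+\frac12+1&2\\[2pt]
(4,8)&2\cdot\frac34+\frac12+1+2\cdot1&4\\[2pt]
(2,8)&2\cdot\frac12+1+1+2\cdot1&4\\[2pt]
(3,9)&3\cdot\frac23+2\cdot1+3\cdot1&6
\end{array}
\]
Each row contradicts the valence formula.
\end{proof}

\begin{theorem}\label{thm:frame}
A symmetry $g$ of order $N$ of a K3 theory acts on $R$ with order $N$, and with a Conway Frame shape $\pi$. Its anomaly satisfies $\omega/N\equiv\pm1/\lambda_\pi\pmod1$.
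\end{theorem}

\begin{proof}
The powers of $g$ have integer traces on $R$ by Lemma \ref{lem:H}(2), so each has a Frame shape with integer exponents. The sum of the exponents is the dimension of the fixed space, which is at least $4$. We call it the \emph{rank}.

We begin with $g^\lambda$. Put $n=N/\lambda$. Lemmas \ref{lem:H}(3) and \ref{lem:ferm}(1) give $\sum_{d|M}J_2(d)\chi_d=24M\ve_M$ for $M|n$, or equivalently
\begin{equation}\label{eq:chi}
\chi_d=\frac{24}{J_2(d)}\sum_{M|d}\mu(d/M)M\ve_M\qquad(d|n).
\end{equation}
The rank of $g^\lambda$ is $\frac1n\sum_{d|n}J_1(d)\chi_d$. The coefficient of $\ve_M$ in this expression is
\[
\frac{24M}n\,\frac{J_1(M)}{J_2(M)}\prod_{p|(n/M)}\left(1-\frac{J_1(Mp)J_2(M)}{J_2(Mp)J_1(M)}\right),
\]
which is positive because the quotient in each factor is $1/p$ or $1/(p+1)$. So the rank is largest when every $\ve_M$ equals $1$, and we get
\begin{equation}\label{eq:rank}
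4\leq\frac{24}n\prod_{p^\nu\|n}\Big(1+\nu\,\frac{p-1}{p+1}\Big).
\end{equation}
The function $p^\nu/(1+\nu\frac{p-1}{p+1})$ takes the values $\frac32,\frac{12}5,4,2,\frac92,3,4,6$ at $p^\nu=2,4,8,3,9,5,7,11$, and it exceeds $6$ at all other prime powers. Hence $n\leq15$ and $n\neq13$.

For these $n$, the solutions of (\ref{eq:chi}) with integer exponents and rank at least $4$ are listed in Table \ref{tab:one}. They are the $32$ Conway Frame shapes with $\lambda_\pi=1$, together with three others. Each has order $n$.

By Lemma \ref{lem:H}(2) the trace of $g^k$ vanishes unless $\lambda|k$. So if $g^\lambda$ has Frame shape $\prod d^{k_d}$ then $g$ has Frame shape $\prod(\lambda d)^{k_d/\lambda}$. Thus $\lambda$ divides each $k_d$, and $\sum k_d\geq4\lambda$. The possibilities with $\lambda>1$ are listed in Table \ref{tab:two}. They are the ten Conway Frame shapes with $\lambda_\pi=\lambda>1$, together with three further cases.

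It remains to exclude six cases. In the first four we use Lemma \ref{lem:ferm}(1): if $\ve_M=0$ then fermions of both chiralities occur in $H_M$, and they avoid every $H_{M'}$ with $\ve_{M'}=1$. When $\lambda=1$ we take $\omega=0$, so that $H_M$ consists of the $(a,j)$ with $\frac NM|a$ and $M|j$.

\emph{The shape $1^72^{-5}3^{-5}6^7$.} Here $\ve_2=\ve_3=0$ and $\ve_6=1$. So $m_x>0$ for $x=\pm(3,2)$, and $\bar m_{x'}>0$ for $x'=\pm(2,3)$. But $B(x,x')=\pm13/6$, contrary to Lemma \ref{lem:ferm}(2).

\emph{The shapes $1^22^34^{-4}8^4$ and $1^42^{-4}4^38^2$.} In the first case only $\ve_2$ vanishes, and all fermions lie in the sectors $\pm(4,2)$. In the second only $\ve_4$ vanishes, and they lie in $\pm(2,4)$. Both shapes have rank $5$, contrary to Lemma \ref{lem:ferm}(3).

\emph{The shape $2^{-4}4^8$ with $\lambda=2$.} Take $\omega=2$. We have $\ve_2=0$, and $H_2\setminus H_1$ consists of $(2,1)$ and $(2,3)=-(2,1)$. The rank is $4$, contrary to Lemma \ref{lem:ferm}(3).

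\emph{The shapes $2^24^18^2$ and $3^29^2$.} Here $(\lambda,N)$ is $(2,8)$ or $(3,9)$, and all the $\ve_M$ equal $1$. Passing to the reversed theory if necessary, we may assume that $\omega/N\equiv-1/\lambda$. By Lemma \ref{lem:eta} and the transformation law of $\eta$, the expansion of $Z_{1,0}=Z_g|S$ begins with
\[
-\tfrac12q^{1/16}(y-2+y^{-1})\qquad\text{or}\qquad-\tfrac23q^{2/27}(y-2+y^{-1}),
\]
respectively. But $Z_{1,0}=\sum_j\phi_{(1,j)}$ has integer coefficients.

So $\pi$ is a Conway Frame shape and $\lambda=\lambda_\pi\in\{1,2,3,4,6\}$. The only units modulo such a $\lambda$ are $\pm1$.
\end{proof}

\section{The Conway Moonshine Module}\label{sec:conway}

Let $g\in\Co_0$ have order $N$ and Frame shape $\pi$, and suppose that it fixes a $4$-space $\Pi$. We rewrite the construction of \cite{DM} using the boson--fermion correspondence.

Let $e_1,\dots,e_{12}$ be the standard basis of $\RR^{12}$, let $D_{12}$ be the lattice of integer vectors with even coordinate sum, and put $s=\frac12\sum_ie_i$. The canonically-twisted module of the Conway moonshine module is the sum of the Fock spaces with momenta in
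\[
\Lambda:=(D_{12}+e_{12})\cup(D_{12}+s).
\]
The lift of $g$ to the spin group acts on momentum $\mu$ as $e((\mu,v))$, for some vector $v=(v_1,\dots,v_{10},0,0)$. The $e(\pm v_i)$ are the eigenvalues of $g$ on $\Pi^\perp$, and $Nv\in D_{12}$ because the lift has order $N$. The form defined in \cite[\S\S9--10]{DM} is
\begin{equation}\label{eq:dm}
\phi_g=\frac1{\eta(\tau)^{12}}\sum_{\mu\in\Lambda}e(\mu_{12})\,e((\mu,v))\,q^{\mu^2/2}y^{\mu_{11}+\mu_{12}}.
\end{equation}
Replacing $v_1$ by $-v_1$ corresponds to reversing the orientation of $\Pi$. The two resulting forms are $\phi_\pi^\pm$.

We use the following results from \cite[Propositions 9.2 and 9.3, Theorems 9.5 and 10.4]{DM}. Each $\phi^\pm_\pi$ is a weak Jacobi form of weight $0$, index $1$ and some level. Its value at $z=0$ is the trace $\chi(g)$ of $g$ in the $24$-dimensional representation. If $\pi$ has rank $4$ then $\phi^+_\pi-\phi^-_\pi$ is a non-zero multiple of $\phi_{-2,1}\prod_d\eta(d\tau)^{k_d}$, and otherwise it is zero.

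Set $\omega:=N^2v^2/2\in\ZZ$, and define
\begin{equation}\label{eq:cofam}
\phi_{(a,j)}:=\frac1{\eta(\tau)^{12}}\sum_{\substack{\mu\in\Lambda\\(\mu,v)\in j/N+\ZZ}}e(\mu_{12})\,q^{(\mu+av)^2/2}y^{\mu_{11}+\mu_{12}}.
\end{equation}

\begin{proposition}\label{prop:conway}
For either sign, (\ref{eq:cofam}) is an admissible family of type $(N,\omega)$, with $Z_{0,1}=\phi_\pi^\pm$ and $Z_{0,k}(\tau,0)=\chi(g^k)$. Moreover $\omega/N\equiv1/\lambda_\pi\pmod1$.
\end{proposition}

\begin{proof}
Translating $\mu$ by $Nv$ shows that $\phi_{(a,j)}$ depends only on the class of $(a,j)$ in $D$. The coefficients are integers, since $e(\mu_{12})=\pm1$. Each $\mu^2$ is odd, so the exponents of $q$ lie in $Q(a,j)+\ZZ$. This is the first law in (\ref{eq:weil}).

For the second law, note that $\Lambda_0=\Lambda-e_{12}$ is a self-dual lattice. Define
\[
\theta[\alpha;\beta]:=\frac1{\eta(\tau)^{12}}\sum_{\mu\in\Lambda_0+\alpha}e\big((\mu,\beta)-\tfrac12(\alpha,\beta)\big)q^{\mu^2/2}y^{\mu_{11}+\mu_{12}}.
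\]
Poisson summation gives $\theta[\alpha;\beta]|S=\theta[\beta;-\alpha]$. We have $Z_{a,k}=-\theta[e_{12}+av;e_{12}+kv]$, and this is unchanged if the second $e_{12}$ is replaced by $-e_{12}$. So $Z_{a,k}|S=Z_{k,-a}$, as required. By (\ref{eq:dm}), $Z_{0,k}$ is the form that \cite{DM} attaches to $g^k$. Hence all the $Z_{a,k}$, and all the $\phi_x$, are weak Jacobi forms. Also $w_0$ is the rank of $\pi$, which is at least $4$.

Next consider the coefficient of $q^ny$ in (\ref{eq:cofam}) for $n<1/4$. If $a=0$ then only $\mu=e_{11}$ and $\mu=e_{12}$ contribute, and this gives condition (1) of Definition \ref{def:adm}. Suppose $a\not\equiv0\pmod N$, and write the eigenvalues of $g^a$ on $\Pi^\perp$ as $e(\pm t_i)$, where $t\in[0,\frac12]^{10}$. Positive contributions come from $\mu\in\ZZ^{12}$ with $\mu_{11}+\mu_{12}=1$, and for these
\[
n\geq\tfrac12(\mu+av)^2-\tfrac12\geq\tfrac12t^2.
\]
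So condition (2) follows if $t^2\geq1/2$. From $|\sin x|\leq|x|$ we get $t^2\geq(24-\chi(g^a))/4\pi^2$, which suffices when $\chi(g^a)\leq4$. The remaining non-trivial Conway Frame shapes are $1^82^8$, $1^63^6$, $1^82^{-8}4^8$ and $1^52^{-4}3^16^4$. For these $t^2$ is $1$, $\frac23$, $\frac12$ and $\frac23$.

Finally we compute the anomaly. If $\chi(g)\neq0$ then $\lambda=1=\lambda_\pi$ by Lemma \ref{lem:H}(2). If $\pi=3^8$ then $2\omega=(3v)^2\equiv8\pmod3$, so $\omega\equiv1$. The other ten Conway Frame shapes with $\chi(g)=0$ involve only even $d$. Let $t$ be the vector of angles of $g$ itself. For even $d$, the squared distances from $0,\frac1d,\dots,\frac{d-1}d$ to $\ZZ$ sum to $(d^2+2)/12d$. Hence $t^2=1+\frac1{12}\sum_dk_d/d$. Since $N$ is even and $v_i\equiv\pm t_i\pmod 1$, we obtain
\[
\frac\omega N\equiv\frac N2t^2\equiv\frac N{24}\sum_d\frac{k_d}d\pmod1.
\]
The right hand side is $0$ for $2^{-4}4^8$. It is $1/\lambda_\pi$ for each of the nine even Conway Frame shapes in Table \ref{tab:two}.
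\end{proof}

\section{Borcherds Products}\label{sec:bor}

In this section we prove that an admissible family is almost determined by the constants $w_x$. Let
\[
L_0:=K\oplus\ZZ r,\qquad L:=\ZZ\be\oplus\ZZ\bff\oplus L_0,
\]
with $Q(\alpha\be+\beta\bff+\kappa+kr):=\alpha\beta+Q(\kappa)-k^2$, and write $B$ for the associated bilinear form. Then $L$ is even of signature $(2,3)$. Let $\Gamma$ be the group of isometries of $L$ that act trivially on $L^*/L$ and preserve the orientation of positive planes.

Call $\xi\in L+\frac12r$ a \emph{root} if $Q(\xi)=-1/4$. The group $\Gamma$ permutes the roots. For $m\in L_0$ it contains the Eichler transformation
\[
T_m(\alpha\be+\beta\bff+\mu):=\big(\alpha-B(\mu,m)-\beta Q(m)\big)\be+\beta\bff+\mu+\beta m.
\]
It also contains the reflection that exchanges $\be$ and $\bff$. Let $T'_m$ be the conjugate of $T_m$ by this reflection.

\begin{lemma}\label{lem:roots}
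The group generated by the $T_m$ and $T'_m$ is transitive on roots.
\end{lemma}

\begin{proof}
Write a root as $\xi=\alpha\be+\beta\bff+\kappa+\frac l2r$, with $\kappa=s\kappa_1+t\kappa_2$ and $l$ odd. The binary form $\alpha X^2+lXY+\beta Y^2$ has discriminant
\begin{equation}\label{eq:disc}
l^2-4\alpha\beta=1+4t(Ns-\omega t).
\end{equation}
The elements $T_r$ and $T'_r$ fix $\kappa$, and they generate the usual action of $\SL_2(\ZZ)$ on this form.

We have $B(\xi,2\xi)=-1$ and $2\xi\in L$. So if a prime $p$ divides $\alpha$, $l$ and $\beta$ then $B(\kappa,K)\not\subset p\ZZ$. For $m\in K$ the map $T_m'$ fixes $\alpha$ and $l$, and replaces $\beta$ by $\beta-B(\kappa,m)-\alpha Q(m)$. Choosing $m$ by the Chinese remainder theorem, we can make the binary form non-zero modulo every prime dividing $N$. Using $\SL_2(\ZZ)$ we then make $\beta$ coprime to $N$. Since $T_{k\kappa_2}$ replaces $t$ by $t+k\beta$, we may now assume that $N|t$.

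If $t=0$ then the form has discriminant $1$, so it is equivalent to $XY$, and we can arrange $\beta=1$. Suppose $t\neq0$. For each prime $p$ dividing $Nt$, the discriminant (\ref{eq:disc}) is $1$ modulo $4p$, so the form is equivalent to $XY$ over $\ZZ_p$. Since $\SL_2(\ZZ)$ surjects onto $\SL_2(\ZZ/Nt\ZZ)$, we can arrange $\beta\equiv1\pmod{Nt}$. The map $T'_{k\kappa_1}$ replaces $\beta$ by $\beta-kNt$, so again we reach $\beta=1$.

Finally, $T_m$ with $m=\frac{1-l}2r-\kappa$ takes $\xi$ to $\bff+\frac12r$.
\end{proof}

Let $(\phi_x)$ be an admissible family. Its theta decomposition is a weakly holomorphic modular form of weight $-1/2$ for the Weil representation of $L$. The coefficient attached to $\xi\in L^*$ is $c_x(4Q(\xi))$, where $x$ is the image of $\xi$ in $D$. We apply Borcherds' theorem \cite[Theorem 13.3]{Bor}; see also \cite[Theorem 3.22]{Bru}. It yields a meromorphic modular form $\Phi$ for $\Gamma$, with a multiplier system of finite order, and with the following properties.

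\begin{enumerate}
\item The weight of $\Phi$ is $c_0(0)/2=(w_0-4)/2\geq0$.
\item The divisor of $\Phi$ is supported on the $\xi^\perp$ with $\xi\in L^*$ and $Q(\xi)<0$. The order along $\xi^\perp$ is the sum of the coefficients attached to the positive multiples of $\xi$ in $L^*$.
\item Identify the tube domain for $\be$ with the Siegel upper half space, with coordinates $(\sigma,\tau,z)$, so that $(a,j)+\frac l2r\in L_0^*$ pairs to $a\sigma+b\tau+lz$, where $b=b(a,j)$. Put $p=e(\sigma)$. Then, for some real $\rho_i$, and after scaling,
\begin{equation}\label{eq:prod}
\Phi=p^{\rho_1}q^{\rho_2}y^{\rho_3}\prod_{(a,j,l)>0}(1-p^aq^by^l)^{c_{(a,j)}(4ab-l^2)}.
\end{equation}
\end{enumerate}
Here $(a,j,l)>0$ means that $a,b\geq0$, and that $l<0$ if $a=b=0$. The product converges when $\Im\sigma$ and $\Im\tau$ are large and $|\Im z|$ is small. The part of this region with $\Im z<0$ lies in one Weyl chamber, because a non-zero exponent requires $ab\geq0$ and $l^2\leq4ab+1$.

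By admissibility, the only vectors of negative norm with a positive coefficient are the roots. A root is primitive in $L^*$, and its coefficient is $2$. So we have the following.
\begin{equation}\label{eq:poles}
\text{$1/\Phi$ has a double pole along $\xi^\perp$ for each root $\xi$, and no other poles.}
\end{equation}
The divisor of the root $\frac12r$ is $z=0$.

\begin{theorem}\label{thm:const}
Let $(\phi_x)$ and $(\phi'_x)$ be admissible families of the same type, with $w_x=w'_x$ for all $x$. Then $1/\Phi-1/\Phi'$ is a constant. It is zero if $w_0>4$.
\end{theorem}

\begin{proof}
The two products have the same weight, so $f:=\Phi'/\Phi$ transforms under $\Gamma$ by a character $\epsilon$ of finite order. The factors of (\ref{eq:prod}) with $a=0$ are determined by the $w_{(0,j)}$ and condition (1) of Definition \ref{def:adm}, so they cancel. Thus $f$ is a monomial in $p,q,y$ times
\[
f_0:=\prod_{a\geq1}\prod_{j,l}(1-p^aq^by^l)^{(c'-c)_{(a,j)}(4ab-l^2)}.
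\]
The function $f_0$ is even in $z$. It equals $1$ at $z=0$, because $\sum_lc_x(4n-l^2)$ is the coefficient of $q^n$ in the constant $w_x$.

Now $|f|$ is $\Gamma$-invariant. The reflection in $r$ acts as $z\mapsto-z$, so the monomial does not involve $y$. The exchange of $\be$ and $\bff$ acts on $z=0$ as $(\sigma,\tau)\mapsto(-1/\tau,-1/\sigma)$, so it does not involve $p$ or $q$ either. Hence $f=f_0$, and
\begin{equation}\label{eq:f}
f=1+O(z^2).
\end{equation}

It follows that $\epsilon$ is trivial on the stabilizer of $r$. It is trivial on the $T_m$, which act by translations and so preserve $f_0$. It is therefore trivial on their conjugates $T_m'$. By Lemma \ref{lem:roots} these elements generate $\Gamma$, so $\epsilon=1$.

Thus $1/\Phi-1/\Phi'=(1-1/f)/\Phi$ is a meromorphic modular form for $\Gamma$. By (\ref{eq:poles}) and (\ref{eq:f}) it has no pole along $z=0$. By Lemma \ref{lem:roots} it has no pole along the divisor of any root, so by (\ref{eq:poles}) it is holomorphic. Its weight is $(4-w_0)/2\leq0$. By Koecher's principle it is constant, and it vanishes if the weight is negative.
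\end{proof}

\begin{theorem}\label{thm:two}
Fix a type $(N,\omega)$ and constants $w_x$. Among the admissible families with these data, $Z_{0,1}$ takes at most one value if $w_0>4$, and at most two values if $w_0=4$.
\end{theorem}

\begin{proof}
Fix one such family $(\phi_x)$. For $a\geq1$ put $\phi_{[a]}:=\sum_{j,l\in\ZZ}c_{(a,j)}(4ab-l^2)q^by^l$. Then (\ref{eq:prod}) reads
\[
\Phi=p^{\rho_1}\psi(\tau,z)\exp\Big(-\sum_{a,k\geq1}\frac{p^{ak}}k\,\phi_{[a]}(k\tau,kz)\Big)
\]
for a function $\psi$ that does not depend on $p$. Directly from the definitions,
\begin{equation}\label{eq:hecke}
\phi_{[1]}=Z_{1,0},\qquad
\phi_{[2]}(\tau,z)=\frac12Z_{2,0}\Big(\frac\tau2,z\Big)+\frac12Z_{2,-1}\Big(\frac{\tau+1}2,z\Big).
\end{equation}

Let $(\phi'_x)$ be a second family with the same data, and suppose that $Z'_{0,1}\neq Z_{0,1}$. By (\ref{eq:Z}) this means $Z'_{1,0}\neq Z_{1,0}$. Let $C=1/\Phi-1/\Phi'$, and put $\delta_a=\phi_{[a]}-\phi'_{[a]}$. We have $\Phi/\Phi'=1-C\Phi$. Since $\Phi'/\Phi=f_0$, taking logarithms gives
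\begin{equation}\label{eq:log}
\sum_{a,k\geq1}\frac{p^{ak}}k\,\delta_a(k\tau,kz)=C\Phi+\frac12C^2\Phi^2+\cdots.
\end{equation}
As $\delta_1\neq0$ we must have $C\neq0$, and so $w_0=4$. We also see that $\rho_1=1$ and $\delta_1=C\psi$. It is enough to show that $C$ is determined by $(\phi_x)$.

The coefficient of $p^2$ in (\ref{eq:log}) is
\begin{equation}\label{eq:p2}
\delta_2+\tfrac12C\psi(2\tau,2z)=-C\psi Z_{1,0}+\tfrac12C^2\psi^2.
\end{equation}
We evaluate this at $z=\tau/2$. The difference $Z_{2,0}-Z'_{2,0}$ vanishes at $z=0$, so it is a multiple of $\phi_{-2,1}$, and it vanishes at $(\tau/2,\tau/2)$. By (\ref{eq:Z}) we have $Z_{2,-1}-Z'_{2,-1}=C\psi|\gamma$ for $\gamma=\left(\begin{smallmatrix}2&-1\\1&0\end{smallmatrix}\right)$. So (\ref{eq:hecke}) and (\ref{eq:p2}), after division by $C/2$, give
\[
C\,\psi\big(\tau,\tfrac\tau2\big)^2=(\psi|\gamma)\big(\tfrac{\tau+1}2,\tfrac\tau2\big)+\psi(2\tau,\tau)+2\,\psi\big(\tau,\tfrac\tau2\big)Z_{1,0}\big(\tau,\tfrac\tau2\big).
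\]
The right hand side depends only on $(\phi_x)$. Finally, $\psi=\delta_1/C$ is $\phi_{-2,1}$ times a non-zero function of $\tau$, so $\psi(\tau,\tau/2)$ is not identically zero. This determines $C$.
\end{proof}

\section{Twining Genera}\label{sec:main}

We can now prove the main result. The forms $E_\lambda$ are as in \S\ref{sec:frame}.

\begin{theorem}\label{thm:main}
Let $g$ be a symmetry of a K3 theory, with order $N$, anomaly $\omega$ and Frame shape $\pi$.
\begin{enumerate}
\item If $\omega/N\equiv1/\lambda_\pi\pmod1$ then $Z_g=\phi_\pi^+$ or $Z_g=\phi_\pi^-$. This hypothesis holds automatically unless $\pi$ is $3^8$, $4^6$, $6^4$ or $4^28^2$.
\item Otherwise $Z_g=2E_{\lambda_\pi}(N\tau/\lambda_\pi)\,\phi_{-2,1}$, and this is different from both $\phi_\pi^\pm$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:frame}, $\pi$ is a Conway Frame shape of order $N$, and $\omega/N\equiv\pm1/\lambda_\pi$. The two signs agree unless $\lambda_\pi>2$, which happens for the four shapes named.

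Suppose that the sign is positive. The family of the theory is admissible by Corollary \ref{cor:adm}. Proposition \ref{prop:conway} provides admissible families of the same type with $Z_{0,1}=\phi_\pi^+$ and $Z_{0,1}=\phi_\pi^-$. All three have the same constants $w_x$, because these are determined by $\pi$ according to Lemma \ref{lem:H}(2). If $\pi$ has rank greater than $4$ then Theorem \ref{thm:two} gives $Z_g=\phi_\pi^\pm$. If $\pi$ has rank $4$ then $\phi_\pi^+\neq\phi_\pi^-$, and by Theorem \ref{thm:two} there is no third value.

Now suppose that $\omega/N\equiv-1/\lambda_\pi$ with $\lambda_\pi>2$. Then $g^{\lambda_\pi}$ has Frame shape $1^{24}$ or $1^82^8$, so all the $\ve_M$ equal $1$, and Lemma \ref{lem:eta} applies. By (\ref{eq:mult}), the forms $Z_g$ and $\phi_\pi^\pm$ have different multipliers on $\Gamma_1(N)$.
\end{proof}

If a symmetry has one of the four exceptional Frame shapes, then exactly one of the theory and its reverse falls under case (2). So the exception cannot be removed as soon as one such symmetry exists. For examples see \cite{CHVZ}.

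\appendix

\section{Computations}\label{sec:comp}

We solve (\ref{eq:chi}) for the values of $n$ allowed by (\ref{eq:rank}). Put $\Sigma=\{M\mid\ve_M=0\}$. For $n=11$, $14$ and $15$ equality holds in (\ref{eq:rank}), so $\Sigma$ is empty. The other cases are covered by
\begin{gather*}
\chi_1=24,\quad\chi_2=16\ve_2-8,\quad\chi_3=9\ve_3-3,\quad\chi_4=8\ve_4-4\ve_2,\quad\chi_5=5\ve_5-1,\\
\chi_6=6\ve_6-3\ve_3-2\ve_2+1,\quad\chi_7=\tfrac12(7\ve_7-1),\quad\chi_8=4\ve_8-2\ve_4,\quad\chi_9=3\ve_9-\ve_3,\\
\chi_{10}=\tfrac13(10\ve_{10}-5\ve_5-2\ve_2+1),\quad\chi_{12}=3\ve_{12}-\ve_4+\tfrac12(\ve_2-3\ve_6).
\end{gather*}
The exponents are determined by $\chi_{n/a}=\sum_{d|a}dk_d$ for $a|n$. They fail to be integers in the following cases:
\begin{itemize}
\item $n=7$ and $\Sigma\neq\emptyset$;
\item $n=9$ and $3\notin\Sigma$;
\item $n=10$ and $|\Sigma|\neq1$;
\item $n=12$, and either $\ve_2\neq\ve_6$ or $\chi_{12}\not\equiv\chi_6\pmod2$.
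\end{itemize}
Among the rest, the rank is less than $4$ when $\Sigma$ contains $\{2,3,6\}$, $\{2,8\}$, $\{4,8\}$, $\{3,9\}$ or $\{4,12\}$. What remains is Table \ref{tab:one}.

Table \ref{tab:two} is obtained from the entries of Table \ref{tab:one} with rank at least $8$. In both tables the class names are those of \cite[Table 3]{DM}, and a star marks a case excluded in the proof of Theorem \ref{thm:frame}.

\begin{table}[ht]
\centering
\caption{Solutions for $g^\lambda$}\label{tab:one}
\medskip
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{rclrl|rclrl}
$n$&$\Sigma$&Frame shape&rank&class&$n$&$\Sigma$&Frame shape&rank&class\\\hline
1&$\emptyset$&$1^{24}$&24&1A&7&$\emptyset$&$1^37^3$&6&7B\\
2&$\emptyset$&$1^82^8$&16&2B&8&$\emptyset$&$1^22^14^18^2$&6&8G\\
2&2&$1^{-8}2^{16}$&8&2C&8&8&$1^{-2}2^34^18^2$&4&8H\\
3&$\emptyset$&$1^63^6$&12&3B&8&2,4&$1^42^{-2}4^{-2}8^4$&4&8D\\
3&3&$1^{-3}3^9$&6&3C&8&2&$1^22^34^{-4}8^4$&5&$*$\\
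4&$\emptyset$&$1^42^24^4$&10&4E&8&4&$1^42^{-4}4^38^2$&5&$*$\\
4&2&$1^82^{-8}4^8$&8&4B&9&3&$1^33^{-2}9^3$&4&9C\\
4&4&$1^{-4}2^64^4$&6&4F&10&2&$1^22^15^{-2}10^3$&4&10G\\
4&2,4&$2^{-4}4^8$&4&4D&10&5&$1^32^{-2}5^110^2$&4&10H\\
5&$\emptyset$&$1^45^4$&8&5B&10&10&$1^{-2}2^35^210^1$&4&10F\\
5&5&$1^{-1}5^5$&4&5C&11&$\emptyset$&$1^211^2$&4&11A\\
6&$\emptyset$&$1^22^23^26^2$&8&6K&12&3&$1^12^23^14^{-2}12^2$&4&12L\\
6&2&$1^42^13^{-4}6^5$&6&6H&12&4&$1^23^{-2}4^16^212^1$&4&12O\\
6&3&$1^52^{-4}3^16^4$&6&6I&12&12&$1^{-2}2^23^24^112^1$&4&12N\\
6&6&$1^{-4}2^53^46^1$&6&6G&12&2,6&$1^22^{-2}3^24^26^{-2}12^2$&4&12I\\
6&2,6&$1^{-2}2^43^{-2}6^4$&4&6L&14&$\emptyset$&$1^12^17^114^1$&4&14C\\
6&3,6&$1^{-1}2^{-1}3^36^3$&4&6M&15&$\emptyset$&$1^13^15^115^1$&4&15D\\
6&2,3&$1^72^{-5}3^{-5}6^7$&4&$*$&&&&&\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{Solutions for $g$ when $\lambda>1$}\label{tab:two}
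\medskip
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{rlll|rlll}
$\lambda$&$g^\lambda$&Frame shape&class&$\lambda$&$g^\lambda$&Frame shape&class\\\hline
2&1A&$2^{12}$&2D&2&4E&$2^24^18^2$&$*$\\
2&2B&$2^44^4$&4G&3&1A&$3^8$&3D\\
2&3B&$2^36^3$&6O&3&3B&$3^29^2$&$*$\\
2&4B&$2^44^{-4}8^4$&8C&4&1A&$4^6$&4H\\
2&5B&$2^210^2$&10J&4&2B&$4^28^2$&8I\\
2&6K&$2^14^16^112^1$&12P&6&1A&$6^4$&6P\\
2&2C&$2^{-4}4^8$&$*$&&&&\\\hline
\end{tabular}
\end{table}

\clearpage

\end{document}
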